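\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\pt}[1]{\par\medskip\noindent(#1)\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Discrete Exterior Calculus\\ without the Delaunay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
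\maketitle

\begin{abstract}
On a mesh that is not Delaunay, the diagonal Hodge stars of Discrete Exterior Calculus (DEC) are in general indefinite. Experiments on surfaces have indicated that the method converges all the same. We prove this, for forms of every degree, on polygons and on closed surfaces. The only requirement on the shapes of the triangles is that the largest circumradius $R$ tends to zero. On convex polygons and closed surfaces, solutions of the Hodge-Laplace problem converge with order $R$ and eigenvalues with order $R^2$. We then prove that the corresponding statement is false in every dimension $n\geq 3$ and in every degree, already for uniform refinements of lattice triangulations of flat tori. For the body centred cubic mesh, stretched along an axis by a generic factor larger than two, the discrete eigenvalues accumulate at every real number.
\end{abstract}

\section{Introduction}
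We study the question of which triangulations can be used with Discrete Exterior Calculus (DEC) \cite{Hir03,DesHirLeoMar05}, and with the covolume method \cite{Nic92} that it generalizes.

In these methods differential forms are represented by cochains, and the $\rmL^2$ product is replaced by a diagonal matrix. Its entries, which we call weights, are volumes of circumcentric dual cells divided by volumes of simplices. The dual volumes carry signs \cite{HirKalVan13}. When the Delaunay condition is violated, weights can be negative, and the discrete product does not define a norm. We determine whether the Hodge-Laplace problem is nevertheless approximated correctly on general meshes. The answer is yes in dimension two and no in all higher dimensions.

\paragraph{Previous work on DEC} Convergence for the scalar Poisson equation on well-centred meshes was studied in \cite{SchTso20}. Forms of all degrees have been treated more recently, in three settings:
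\begin{itemize}
\item on uniformly well-centred meshes of polytopal domains, in any dimension, by Guzm\'an and Potu \cite{GuzPot25},
\item on non-degenerate Delaunay meshes of planar domains, by Zhu, Christiansen, Hu and Hirani \cite{ZhuChrHuHir25},
\item on uniformly acute meshes of closed surfaces, by Wasserman \cite{Was26}.
\end{itemize}
In all three the meshes are shape-regular and the Delaunay condition holds.

Whether that condition is needed is an old question. Its history, going back to a remark of Nicolaides, is recounted by Mohamed, Hirani and Samtaney \cite{MohHirSam18}. They observed convergence numerically on two dimensional meshes with many non-Delaunay pairs of triangles, negative dual areas and aspect ratios in the hundreds. They concluded that the restriction is unnecessary. To our knowledge no proof of this conclusion has been available.

\paragraph{Other related results} Two parts of the two dimensional picture are classical. The stiffness matrix on $0$-forms is that of linear finite elements on any mesh, see \cite{Dzi88,HilPolWar06} for the analysis on surfaces. The weights on edges define a quadrature rule for Raviart-Thomas elements that is exact on constant fields \cite{BarMaiOud96}. The role of the circumradius in interpolation estimates was identified by Kobayashi and Tsuchiya \cite{KobTsu13,KobTsu17}.

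On tetrahedral meshes it is known that the circumcentric Laplacian need not be positive semi-definite \cite{AleHerKohSor20,Jac24}. This alone does not contradict convergence. Indeed negative eigenvalues can occur in dimension two as well, where we shall see that they escape to $-\infty$.

\paragraph{Contribution} Let $R$ be the largest circumradius in the mesh. In dimension two we prove the following, in all degrees and for any topology (Theorem \ref{theo:two}):
\begin{itemize}
\item On every mesh the discrete problem has a unique solution, and the discrete spectrum is real.
\item Solutions converge when $R \to 0$. There is no Delaunay condition, no angle condition and no restriction on the signs of the weights.
\item The positive eigenvalues converge with the correct multiplicities, at twice the rate of the solutions. Any negative ones lie below $-1/(3R^2)$.
\end{itemize}
In dimension $n \geq 3$ we prove the following (Theorem \ref{theo:high}):
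\begin{itemize}
\item For each degree there is a periodic mesh, with invertible Hodge stars, on which the discrete Laplacian has too large a kernel, at arbitrarily fine levels of uniform refinement.
\item For the scalar Laplacian, failure is generic in a one-parameter family of meshes. The discrete problems are then solvable, but their spectra accumulate at every real number and their solutions are unbounded for generic smooth data.
\end{itemize}

As in \cite{ZhuChrHuHir25,Was26} we regard DEC as a conforming method based on Whitney forms, with a variational crime that is measured in the graph norm. The new ingredient in dimension two is an expansion of the discrete product, valid on any triangle, in which the first order term is governed by one continuous function (Proposition \ref{prop:exp}). In higher dimensions it is a formula for all the weights of a lattice triangulation in terms of spanning trees (Proposition \ref{prop:tree}).

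\paragraph{Outline} Section \ref{sec:not} defines the method. Section \ref{sec:two} contains the statement in dimension two and the results that hold on every mesh. The error analysis is carried out in Section \ref{sec:err}. Section \ref{sec:high}, which does not depend on the two preceding ones, contains the counterexamples.

\section{Notations and background\label{sec:not}}
Let $\calT$ be a triangulation of a compact $n$-manifold by Euclidean simplices. A simplex $F$ has circumcentre $c_F$ and volume $\vol(F)$, the volume of a point being $1$. When $F$ is a facet of $F'$, we let $\delta(F,F')$ be the distance from $c_{F'}$ to the affine hull of $F$. It is counted positively when $c_{F'}$ is on the same side as $F'$, and negatively otherwise.

\paragraph{Definition of the weights} We set $\vol(\star F) = 1$ when $\dim F = n$. For $\dim F = k < n$ we set, recursively:
\begin{equation}\label{eq:dual}
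\vol(\star F) = \frac{1}{n-k}\sum_{F'} \delta(F,F') \vol(\star F'),
\end{equation}
with summation over the $(k+1)$-simplices containing $F$. This is the signed volume of \cite{HirKalVan13}. For a Delaunay triangulation of Euclidean space, (\ref{eq:dual}) is the signed decomposition of the Voronoi face $\star F$ into pyramids with apex $c_F$, so it gives the ordinary volume of that face. The weight of $F$ is:
\begin{equation}
w(F) = \vol(\star F)/\vol(F).
\end{equation}

\paragraph{Discrete problems} Let $W^k$ be the space of Whitney $k$-forms. We identify $u \in W^k$ with the cochain $u(F) = \int_F u$. The interpolator $I$ onto $W^k$, defined by these integrals, commutes with $\rmd$. The discrete product is the symmetric bilinear form:
\begin{equation}
\ip{u}{v}_h = \sum_{\dim F = k} w(F)\, u(F)\, v(F).
\end{equation}
We denote by $Z^k_h$ the closed elements of $W^k$, and put $B^k_h = \rmd W^{k-1}$. The space $H^k_h$ of discrete harmonic forms consists of the elements of $Z^k_h$ that are orthogonal to $B^k_h$ for $\ip{\cdot}{\cdot}_h$.

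Given a linear form $l_h$ on $W^k$, the source problem is to find $(\sigma_h,u_h,q_h) \in W^{k-1}\times W^k\times H^k_h$ such that, for all $(\sigma',u',q')$ in the same space:
\begin{equation}\label{eq:mixed}
\left\{
\begin{array}{rcl}
\ip{\sigma_h}{\sigma'}_h - \ip{u_h}{\rmd \sigma'}_h &=& 0,\\
\ip{\rmd \sigma_h}{u'}_h + \ip{\rmd u_h}{\rmd u'}_h + \ip{q_h}{u'}_h &=& l_h(u'),\\
\ip{u_h}{q'}_h &=& 0.
\end{array}\right.
\end{equation}
This is the mixed formulation of \cite{ArnFalWin10}, with natural boundary conditions. The eigenvalue problem is to find $\lambda$ and $(\sigma_h,u_h)\neq 0$ satisfying the first equation in (\ref{eq:mixed}) and:
\begin{equation}\label{eq:eig}
\forall u' \in W^k\quad \ip{\rmd \sigma_h}{u'}_h + \ip{\rmd u_h}{\rmd u'}_h = \lambda \ip{u_h}{u'}_h.
\end{equation}

These formulations make sense even when some weights vanish. When none does, $\rmd$ has an adjoint $\rmd^\star_h$, and we have the usual DEC Laplacian $\Delta_h = \rmd\, \rmd^\star_h + \rmd^\star_h \rmd$. Then (\ref{eq:eig}) reads $\Delta_h u_h = \lambda u_h$. With $l_h = \ip{If}{\cdot}_h$, problem (\ref{eq:mixed}) reads $\Delta_h u_h = If - q_h$.

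\section{Two dimensional case\label{sec:two}}
Let $S$ be either a bounded connected Lipschitz polygon in $\bbR^2$, or a smooth closed connected oriented Riemannian surface. The $\rmL^2$ product on $S$ is denoted $\ip{\cdot}{\cdot}$ and its norm $|\cdot|$. We let $X^k$ be the space of $\rmL^2$ forms of degree $k$ with exterior derivative in $\rmL^2$, and put $\|u\|^2 = |u|^2 + |\rmd u|^2$. The space of harmonic forms is denoted $H^k$. The solution of the continuous analogue of (\ref{eq:mixed}), with right side $\ip{f}{\cdot}$, is denoted $(\sigma,u,q)$.

We fix a regularity exponent $s \in\, ]0,1]$. For a polygon with largest interior angle $\omega$, we require $s < \pi/\omega$. For a convex polygon or a closed surface we take $s=1$.

\paragraph{Meshes} In the case of a polygon, $\calT$ is any triangulation of $S$. In the case of a closed surface, $\calT$ is a piecewise flat surface together with a homeomorphism $\Phi$ onto $S$, which is a $\rmC^2$ embedding on each triangle. We require, on each triangle:
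\begin{equation}\label{eq:geom}
|\Phi^\star g_S - g_\flat| \leq C_0 R^2, \qquad |\nabla \rmd \Phi| \leq C_0.
\end{equation}
Here $g_S$ and $g_\flat$ are the metric of $S$ and the flat metric, and $R$ is the largest circumradius of a triangle. Using $\Phi$, we consider $W^\bullet$ as a subcomplex of $X^\bullet$. The $\rmL^2$ product and norm of the flat metric carry a subscript $\flat$. On a polygon they are the usual ones.

The notation $a \cleq b$, or $a = O(b)$, refers to constants that depend only on $S$, $s$ and $C_0$. Such estimates are understood for $R$ below a threshold with the same dependence.

\begin{remark}[Inscribed polyhedra]
Let $S \subset \bbR^3$ and let the vertices of $\calT$ lie on $S$. Suppose that the closest point projection restricts to a homeomorphism $\Phi$. Then (\ref{eq:geom}) holds for small $R$, whatever the shapes of the triangles.

Indeed, consider the signed distance $\beta$ to $S$, on a triangle with diameter $\ell$ and largest angle $\theta$. It vanishes at the vertices and has bounded second derivatives. At the vertex with angle $\theta$, its derivatives along the two edges are therefore $O(\ell)$. Since $\ell/\sin\theta \leq 2R$, its gradient along the triangle is $O(R)$, and $\beta = O(R^2)$. Finally, $\rmd \Phi$ is the orthogonal projection on the tangent plane of $S$, followed by $\mathrm{id} + O(|\beta|)$.
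\end{remark}

\begin{theorem}\label{theo:two}
Let $k \in \{0,1,2\}$.
\begin{itemize}
\item[(a)] On every mesh, $\dim H^k_h = \dim H^k$ and problem (\ref{eq:mixed}) has a unique solution. The eigenvalues of (\ref{eq:eig}) are real, the eigenspace of $0$ is $H^k_h$, and every negative eigenvalue satisfies $\lambda \leq -1/(3R^2)$.
\item[(b)] Put $\calE = \|\sigma - \sigma_h\| + \|u - u_h\| + |q - q_h|$. Then:
\begin{align}
\calE &\cleq R^s \|f\|_{\rmH^1} &&\textrm{when } l_h = \ip{f}{\cdot},\label{eq:rate1}\\
\calE &\cleq R^s \|f\|_{\rmC^2} &&\textrm{when } l_h = \ip{If}{\cdot}_h.\label{eq:rate2}
\end{align}
In the first case, $\calE \to 0$ as $R \to 0$ for every $f \in \rmL^2$.
\item[(c)] Let $\lambda_j$ and $\lambda_{j,h}$ be the positive eigenvalues of the continuous and the discrete problem, in increasing order and with multiplicity. For each $j$ there are $C_j, R_j >0$, depending also on $S$, $s$ and $C_0$, such that for $R \leq R_j$ the eigenvalue $\lambda_{j,h}$ exists and:
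\begin{equation}
|\lambda_{j,h} - \lambda_j| \leq C_j R^{2s}.
\end{equation}
\end{itemize}
\end{theorem}

Part (a) is proved in this section, and the other two in the next.

\paragraph{Definition of $\rho$} On a triangle $T$ with circumradius $R_T$ we put:
\begin{equation}
\rho(x) = \tfrac12 (R_T^2 - |x - c_T|^2).
\end{equation}
On an edge with endpoints $x_0,x_1$ this equals $\frac12|x-x_0|\,|x-x_1|$, which does not depend on $T$. Thus $\rho$ is a Lipschitz function on $S$. In the flat metric we have, pointwise:
\begin{equation}\label{eq:rho}
0 \leq \rho \leq R^2/2, \qquad |\rmd \rho| \leq R.
\end{equation}

\begin{proposition}[Expansion of the discrete product]\label{prop:exp}
Put $\gamma_0 = 1/2$, $\gamma_1 = 1$ and $\gamma_2 = 0$. On any mesh, and for all $u,v \in W^k$:
\begin{equation}\label{eq:exp}
\ip{u}{v}_h = \ip{u}{v}_\flat - \gamma_k \big( \ip{\rmd u}{\rmd \rho \wedge v}_\flat + \ip{\rmd \rho \wedge u}{\rmd v}_\flat \big) + r(u,v),
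\end{equation}
with $|r(u,v)| \leq \frac43 R^2 |\rmd u|_\flat |\rmd v|_\flat$.
\end{proposition}

\begin{proof}
For $k=2$ the two products coincide. For the other degrees it is enough to treat the contribution of one triangle $T$, with area $A$ and barycentre $b$.

\pt{i} We regard the edges $e$ as vectors, oriented counterclockwise, with midpoints $m_e$ and outward unit normals $\nu_e$. Put $\delta_e = \delta(e,T)$, so that $m_e - c_T = \delta_e \nu_e$. The contribution of $T$ to the weight of $e$ is $w_e = \delta_e/|e|$, which is half the cotangent of the opposite angle. Its contribution to the weight of a vertex is $\frac14 \sum |e| \delta_e$, summed over the two edges at that vertex.

Let $\perp$ denote rotation by $\pi/2$. We have:
\begin{equation}\label{eq:mom}
\sum_e w_e\, e \otimes e = A\, \mathrm{id}, \qquad \sum_e w_e\, e = 3 (b - c_T)^\perp, \qquad \sum_e w_e = \frac{L}{8A},
\end{equation}
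where $L = \sum_e |e|^2$. The first identity is obtained by rotating $\sum_e |e|\, \nu_e \otimes (m_e - c_T) = A\,\mathrm{id}$, which is the divergence theorem. The second follows from $w_e e = (m_e - c_T)^\perp$, and the third from the law of cosines.

\pt{ii} Case $k=1$. We identify $1$-forms with vector fields and $2$-forms with functions. Then $u = \bar u + \frac12 (\rmd u) (x-b)^\perp$, with $\bar u$ and $\rmd u$ constant, and $u(e) = \bar u \cdot e + \frac{A}{3} \rmd u$. By (\ref{eq:mom}):
\begin{equation}
\sum_e w_e\, u(e) v(e) = A \Big( \bar u \cdot \bar v - (c_T - b)^\perp \cdot (\bar v\, \rmd u + \bar u\, \rmd v) + \frac{L}{72} \rmd u\, \rmd v \Big).
\end{equation}
On the other hand $\int_T |x-b|^2 = AL/36$ and $\nabla \rho = c_T - x$. This gives:
\begin{align}
\int_T u \cdot v & = A \Big( \bar u \cdot \bar v + \frac{L}{144} \rmd u\, \rmd v \Big),\\
\int_T \rmd u\, (\nabla \rho)^\perp \cdot v & = A \Big( (c_T - b)^\perp \cdot \bar v\, \rmd u - \frac{L}{72} \rmd u\, \rmd v \Big).
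\end{align}
Hence the remainder is $-\frac{AL}{48}\, \rmd u\, \rmd v$. It satisfies the bound, since $L \leq 12 R^2$.

\pt{iii} Case $k=0$. Put $\varphi = uv$. The contribution of $T$ is the sum over $e$ of $\delta_e/2$ times the trapezoidal rule for $\int_e \varphi$. As $\varphi$ is quadratic, it equals:
\begin{equation}
\frac12 \sum_e \delta_e \int_e \varphi + \frac{1}{12} \sum_e w_e |e|^2 (\nabla u \cdot e)(\nabla v \cdot e).
\end{equation}
The first term is:
\begin{equation}
\frac12 \int_T \operatorname{div}\big((x - c_T)\varphi\big) = \int_T \varphi - \frac12 \int_T \nabla \rho \cdot \nabla \varphi.
\end{equation}
So the second term is the remainder. Let $e_1$ be a longest edge and put $\ell = |e_1|$. By (\ref{eq:mom}):
\begin{equation}\label{eq:fourth}
\sum_e w_e |e|^2\, e \otimes e = \ell^2 A\, \mathrm{id} - \sum_{i=2,3} w_{e_i} (\ell^2 - |e_i|^2)\, e_i \otimes e_i.
\end{equation}
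The angles opposite to $e_2$ and $e_3$ are acute, so the right side is a difference of two positive semi-definite matrices. The first has norm at most $4R^2 A$. Next we use $\ell - |e_2| \leq |e_3|$ and $\ell |e_2| |e_3| = 4 R_T A$ to get:
\begin{equation}
w_{e_2} (\ell^2 - |e_2|^2) |e_2|^2 \leq R_T |e_2| \cdot 2 \ell |e_3| = 8 R_T^2 A.
\end{equation}
The same holds for $e_3$. Hence (\ref{eq:fourth}) has norm at most $16 R^2 A$, which gives the bound.
\end{proof}

In particular, on closed forms the discrete product coincides with $\ip{\cdot}{\cdot}_\flat$, so it is positive definite on $Z^k_h$. We let $V^k_h$ be the space of elements of $W^k$ that are orthogonal to $Z^k_h$ for $\ip{\cdot}{\cdot}_h$. On every mesh we then have a direct sum, orthogonal for the discrete product:
\begin{equation}\label{eq:hodge}
W^k = B^k_h \oplus H^k_h \oplus V^k_h.
\end{equation}
Moreover $H^k_h$ is isomorphic to the simplicial cohomology, so $\dim H^k_h = \dim H^k$.

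\paragraph{Definition of $K_h$ and $Q_h$} We let $K_h : B^{k+1}_h \to V^k_h$ be the inverse of $\rmd$. For $g,g' \in B^{k+1}_h$ we put:
\begin{equation}
Q_h(g,g') = \ip{K_h g}{K_h g'}_h.
\end{equation}
This form need not be positive.

\begin{proposition}[Solvability]
Problem (\ref{eq:mixed}) has a unique solution.
\end{proposition}

\begin{proof}
The system is square, so we suppose $l_h = 0$. We use repeatedly the positivity on closed forms. Testing with $u' = \rmd \sigma_h$ gives $\rmd \sigma_h = 0$. Then $\sigma' = \sigma_h$ gives $\sigma_h = 0$. Next $u' = q_h$ gives $q_h = 0$, and $u' = u_h$ gives $\rmd u_h = 0$. The first and last equations now say that $u_h$ is orthogonal to $Z^k_h$. Hence $u_h = 0$.
\end{proof}

\begin{proposition}[Discrete spectrum]\label{prop:spec}
The eigenspace of $0$ in (\ref{eq:eig}) is $H^k_h$. The other eigenvalues are, with multiplicity, the reciprocals of the non-zero eigenvalues of $Q_h$ relative to $\ip{\cdot}{\cdot}_h$, on $B^k_h$ and on $B^{k+1}_h$. They are real, and the negative ones are at most $-1/(3R^2)$.
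\end{proposition}

\begin{proof}
\pt{i} Decompose $u_h = u_B + u_H + u_V$ according to (\ref{eq:hodge}), and test with each summand separately. The eigenvalue problem is seen to be equivalent to $\sigma_h = \lambda K_h u_B$ and $\lambda u_H = 0$, together with:
\begin{equation}
\ip{u_B}{\cdot}_h = \lambda Q_h(u_B, \cdot) \textrm{ on } B^k_h, \qquad \ip{\rmd u_V}{\cdot}_h = \lambda Q_h(\rmd u_V, \cdot) \textrm{ on } B^{k+1}_h.
\end{equation}
This holds for complex $\lambda$ too. The forms on the left are positive definite and $Q_h$ is symmetric, so the eigenvalues are real and as described.

\pt{ii} By (\ref{eq:rho}) and (\ref{eq:exp}), any Whitney form $v$ satisfies:
\begin{equation}
\ip{v}{v}_h \geq |v|_\flat^2 - 2R |v|_\flat |\rmd v|_\flat - \tfrac43 R^2 |\rmd v|_\flat^2 \geq -3R^2 |\rmd v|_\flat^2.
\end{equation}
Hence the eigenvalues of $Q_h$ are at least $-3R^2$.
\end{proof}

This completes the proof of Theorem \ref{theo:two} (a).

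\section{Error analysis in dimension two\label{sec:err}}
We put $\epsilon = R^s$. From (\ref{eq:geom}) and Proposition \ref{prop:exp} we get, for $u,v \in W^k$:
\begin{align}
\ip{u}{v}_h & = \ip{u}{v} - \gamma_k \big( \ip{\rmd u}{\rmd \rho \wedge v} + \ip{\rmd \rho \wedge u}{\rmd v} \big) + O(R^2) \|u\| \|v\|, \label{eq:second}\\
& = \ip{u}{v} + O(R) \|u\| \|v\|. \label{eq:first}
\end{align}

\paragraph{Regularity} Let $Y^k$ consist of the $u \in X^k$ for which there is $\rmd^\star u \in \rmL^2$ with $\ip{u}{\rmd v} = \ip{\rmd^\star u}{v}$ for all $v \in X^{k-1}$. Its norm is $\|u\| + |\rmd^\star u|$. We use the following standard facts.
\begin{itemize}
\item The spaces $B^{k+1} = \rmd X^k$ are closed in $\rmL^2$. We let $K : B^{k+1} \to X^k$ be the right inverse of $\rmd$ with values orthogonal to the closed forms. It is bounded into $Y^k$ and compact into $\rmL^2$.
\item There is a bounded linear right inverse $E : B^2 \to \rmH^1 \Lambda^1(S)$ of $\rmd$. On a polygon one can use the Newtonian potential.
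\item There are continuous inclusions $Y^2 \subset \rmH^1$ and $Y^1 \subset \rmH^s$. On a polygon the latter follows from the $\rmH^{1+s}$ regularity of the Dirichlet and Neumann problems \cite{Gri92}. On a closed surface it is Gaffney's inequality.
\end{itemize}

\paragraph{Approximation} On a flat triangle the next estimate is known \cite{KobTsu17}. We include a short proof.

\begin{lemma}[Interpolation]\label{lem:int}
For a form $u \in \rmH^1$ of degree $1$ or $2$, we have $|u - Iu| \cleq R \|u\|_{\rmH^1}$.
\end{lemma}

\begin{proof}
By (\ref{eq:geom}) it suffices to work on a flat triangle $T$, with area $A$, diameter $\ell$ and largest angle $\theta$. Let $\bar u$ be the mean of $u$. Since $T$ is convex, $|u - \bar u| \leq (\ell/\pi) |\nabla u|$ in $\rmL^2(T)$ \cite{PayWei60}. This settles degree $2$.

In degree $1$, put $\eta = A^{-1/2} |\nabla u|_{\rmL^2(T)}$. Let $x_e$ be the vertex opposite to the edge $e$. The divergence theorem gives:
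\begin{equation}
\frac{1}{|e|} \int_e u - \bar u = \frac{1}{2A} \int_T \big((x - x_e) \cdot \nabla\big) u.
\end{equation}
So the Whitney form $z = Iu - \bar u$ has tangential components bounded by $\ell \eta/2$ on all edges. At the vertex with angle $\theta$ its length is then at most $\ell \eta / \sin \theta \leq 2 R \eta$. Since $\rmd z$ is the mean of $\rmd u$, the variation of $z$ over $T$ is at most $\ell \eta$. Hence $|z|_{\rmL^2(T)} \leq 4R |\nabla u|_{\rmL^2(T)}$.
\end{proof}

\begin{lemma}[Rough $1$-forms]\label{lem:rough}
For $u \in X^1 \cap \rmH^s$ there is $v \in W^1$ such that:
\begin{equation}
\rmd v = I \rmd u, \qquad |u - v| \cleq \epsilon\, (\|u\|_{\rmH^s} + |\rmd u|).
\end{equation}
If $u \in B^1$ we can choose $v \in B^1_h$.
\end{lemma}

\begin{proof}
Fix a finite dimensional space of closed $1$-forms, smooth up to the boundary, that represents the cohomology of $S$. Write $u = E \rmd u + z + \rmd \phi$, with $z$ in this space and $\phi$ of mean zero. Then:
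\begin{equation}
\|E \rmd u\|_{\rmH^1} + \|z\|_{\rmH^1} + \|\phi\|_{\rmH^{1+s}} \cleq M, \textrm{ where } M = \|u\|_{\rmH^s} + |\rmd u|.
\end{equation}
For $s<1$, the space $\rmH^{1+s}$ is a real interpolation space between $\rmH^1$ and $\rmH^2$. So we can write $\phi = \phi_1 + \phi_2$ with $\|\phi_1\|_{\rmH^1} + R \|\phi_2\|_{\rmH^2} \cleq \epsilon M$. For $s=1$ we take $\phi_1 = 0$.

Put $v = I(E \rmd u + z + \rmd \phi_2)$ and apply Lemma \ref{lem:int}. If $u$ is exact then $v = \rmd I \phi_2$.
\end{proof}

\paragraph{Stability} We first compare the discrete and the continuous primitives.

\begin{proposition}[Primitives]\label{prop:prim}
For $g \in B^{k+1}_h$ we have $|K_h g - K g| \cleq \epsilon |g|$. In particular $\|v\| \cleq |\rmd v|$ for $v \in V^k_h$.
\end{proposition}

\begin{proof}
There is $v \in W^k$ with $\rmd v = g$ and $|v - Kg| \cleq \epsilon |g|$. For $k=0$ we take $v = Kg$, and for $k=1$ we apply Lemma \ref{lem:rough} to $Kg$. Then $z = K_h g - v$ is closed. Hence $\ip{K_h g}{z}_h = 0$ and $\ip{Kg}{z} = 0$. By (\ref{eq:first}):
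\begin{equation}
|z|^2 \cleq \ip{z}{z}_h = -\ip{v}{z}_h = \ip{Kg - v}{z} + O(R) \|v\|\, |z| \cleq \epsilon |g|\, |z|. \qedhere
\end{equation}
\end{proof}

\begin{proposition}[Harmonic forms]\label{prop:harm}
There is a linear bijection $\Theta : H^k \to H^k_h$ with $|q - \Theta q| \cleq \epsilon |q|$.
\end{proposition}

\begin{proof}
Let $z$ be the $\rmL^2$ projection of $q$ onto $Z^k_h$. For $k=0$ we have $z=q$, and otherwise Lemmas \ref{lem:int} and \ref{lem:rough} give $|q - z| \cleq \epsilon |q|$. Write $z = z_B + \Theta q$ according to (\ref{eq:hodge}). Then:
\begin{equation}
|z_B|^2 \cleq \ip{z}{z_B}_h = \ip{z - q}{z_B} + O(R) |z|\, |z_B| \cleq \epsilon |q|\, |z_B|.
\end{equation}
This proves the estimate. For small $R$ it makes $\Theta$ injective, and the two spaces have the same dimension.
\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Replace the right sides in (\ref{eq:mixed}) by arbitrary linear forms, whose norms relative to $\|\cdot\|$ are at most $M$. Then $\|\sigma_h\| + \|u_h\| + |q_h| \cleq M$.
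\end{proposition}

\begin{proof}
Decompose $u_h = u_B + u_H + u_V$ and $\sigma_h = \sigma_Z + \sigma_V$, with $\sigma_Z$ closed. We test successively with:
\begin{equation}
u' = \rmd \sigma_h, \qquad u' = q_h, \qquad u' = u_V, \qquad \sigma' = \sigma_Z, \qquad q' = u_H.
\end{equation}
By orthogonality, each left side reduces to the discrete product of a closed form with itself. Using Proposition \ref{prop:prim}, we bound $\|\sigma_V\|$, $|q_h|$, $\|u_V\|$, $|\sigma_Z|$ and $|u_H|$ by $O(M)$. Finally $\sigma' = K_h u_B$ gives, by (\ref{eq:first}), $|u_B|^2 \cleq (\|\sigma_h\| + M)\, |u_B|$.
\end{proof}

\paragraph{Convergence} The argument is now that of Strang's first lemma.

\begin{proof}[Proof of Theorem \ref{theo:two} (b)]
\pt{i} Let $f \in \rmH^1$. We claim that there are $\tilde \sigma \in W^{k-1}$ and $\tilde u \in W^k$ with:
\begin{equation}\label{eq:best}
\|\sigma - \tilde \sigma\| + \|u - \tilde u\| \cleq \epsilon \|f\|_{\rmH^1}.
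\end{equation}
By Lemmas \ref{lem:int} and \ref{lem:rough}, a form $v$ can be approximated to order $\epsilon$ in the graph norm in each of the following cases:
\begin{itemize}
\item it has degree $0$ and $\rmd v \in \rmH^s$ (approximate $\rmd v$, then adjust the mean),
\item it has degree $1$, with $v \in \rmH^s$ and $\rmd v \in \rmH^1$,
\item it has degree $2$ and $v \in \rmH^1$.
\end{itemize}
This covers $u$, since $u \in Y^k$ and $\rmd u \in Y^{k+1}$. Concerning $\sigma$, we have $\sigma \in Y^{k-1}$ and $\rmd \sigma = f - q - \rmd^\star \rmd u$. For $k=2$ the last term is absent, so $\rmd \sigma \in \rmH^1$. For $k=1$ the form $\rmd^\star \rmd u$ is orthogonal to $B^1$ and has exterior derivative $\rmd f$. So it belongs to $Y^1$, and $\rmd \sigma \in \rmH^s$. All these norms are $O(\|f\|_{\rmH^1})$, which proves (\ref{eq:best}).

\pt{ii} Insert $(\tilde \sigma, \tilde u, \Theta q)$ in (\ref{eq:mixed}), with $l_h = \ip{f}{\cdot}$. We compare the first two equations with the continuous ones, using (\ref{eq:first}), (\ref{eq:best}) and Proposition \ref{prop:harm}. The residuals have norm $O(\epsilon \|f\|_{\rmH^1})$. The same holds for the third equation, because $u \perp H^k$ gives:
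\begin{equation}
\ip{\tilde u}{q'}_h = \ip{\tilde u - u}{q'} + \ip{u}{q' - \Theta^{-1} q'} + O(R) \|\tilde u\|\, |q'|.
\end{equation}
Proposition \ref{prop:stab} then yields (\ref{eq:rate1}). It also shows that $\calE \cleq |f|$, so convergence for $f \in \rmL^2$ follows by density.

\pt{iii} For $f \in \rmC^2$ we have $|f - If| \cleq R \|f\|_{\rmC^2}$. We also have $\|If\| \cleq \|f\|_{\rmC^2}$, by Lemma \ref{lem:int} applied to $\rmd f$. Hence, by (\ref{eq:first}), the linear forms $\ip{If}{\cdot}_h$ and $\ip{f}{\cdot}$ differ in norm by $O(R \|f\|_{\rmC^2})$. This gives (\ref{eq:rate2}).
\end{proof}

\paragraph{Eigenvalues} The first order term in (\ref{eq:second}) could be expected to limit the accuracy to $O(R)$. It does not, because $\rho$ is continuous and can be integrated by parts.

\begin{proof}[Proof of Theorem \ref{theo:two} (c)]
For $i \in \{0,1\}$, define a compact positive operator $G$ on $B^{i+1}$ by $\ip{Gg}{g'} = \ip{Kg}{Kg'}$. The positive eigenvalues of the Hodge Laplacian in degree $k$ are the reciprocals of the eigenvalues of $G$, taken together for $i = k-1$ and $i=k$, where applicable.

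Let $P$ be the $\rmL^2$ projection of $B^{i+1}$ onto $B^{i+1}_h$. Define $G_h$ on $B^{i+1}$ by $\ip{G_h g}{g'} = Q_h(Pg, Pg')$. On $B^{i+1}_h$ the discrete norm and the $\rmL^2$ norm agree up to a factor $1 + O(R^2)$. By the min-max principle, exchanging them changes each positive eigenvalue of $Q_h$ by such a factor. In view of Proposition \ref{prop:spec}, it is therefore enough to prove the following. The $j$-th largest eigenvalues $\mu$ of $G$ and $\mu_h$ of $G_h$ differ by $O(\epsilon^2)$. In this proof constants may depend on $j$.

\pt{i} We have $\ip{Gg}{\rmd v} = \ip{Kg}{v}$ for all $v \in X^i$. So $G$ is bounded into $Y^{i+1}$. For $i=0$ we apply Lemma \ref{lem:rough} to $Gg$. For $i=1$ we apply Lemma \ref{lem:int}, noting that $IGg = \rmd IEGg$ is exact. In both cases:
\begin{equation}\label{eq:PG}
|Gg - PGg| \cleq \epsilon |g|.
\end{equation}

\pt{ii} For $g \in B^{i+1}_h$ the form $K_h g - Kg$ is closed, hence orthogonal to $Kg$. By Proposition \ref{prop:prim} we get $|K_h g|^2 = |Kg|^2 + O(\epsilon^2)|g|^2$. We insert this in (\ref{eq:second}) and obtain, for all $g \in B^{i+1}$:
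\begin{equation}\label{eq:Gh}
\ip{G_h g}{g} = \ip{GPg}{Pg} - 2\gamma_i \ip{Pg}{\rmd \rho \wedge KPg} + O(\epsilon^2) |g|^2.
\end{equation}
With (\ref{eq:rho}) and (\ref{eq:PG}), this shows that $G_h - G$ has operator norm $O(\epsilon)$.

\pt{iii} Suppose $Gg = \mu g$ and $|g| \leq 1$. Then $e = g - Pg$ is $O(\epsilon)$, by (\ref{eq:PG}). Therefore:
\begin{equation}
\ip{GPg}{Pg} - \ip{Gg}{g} = \ip{Ge}{e} - 2\mu |e|^2 = O(\epsilon^2).
\end{equation}
In the middle term of (\ref{eq:Gh}) we may replace $Pg$ by $g$, at the cost of $O(R\epsilon)$. Put $v = Kg$. Since $\rho$ is Lipschitz, $\rho v \in X^i$, and by (i):
\begin{equation}
\ip{g}{\rmd \rho \wedge v} = \ip{g}{\rmd(\rho v)} - \ip{g}{\rho g} = \mu^{-1} \ip{v}{\rho v} - \ip{g}{\rho g} = O(R^2).
\end{equation}
We conclude that $\ip{(G_h - G) g}{g} = O(\epsilon^2)$.

\pt{iv} The last step is classical, see \cite{BabOsb91}. By (ii) and the min-max principle, $\mu_h - \mu = O(\epsilon)$. Let $g_h$ be a unit eigenvector for $\mu_h$, and let $g$ be its projection on the eigenspace of $\mu$. We have $(G - \mu) g_h = O(\epsilon)$ and $\mu$ is isolated, so $|g_h - g| \cleq \epsilon$. By (ii) and (iii):
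\begin{equation}
(\mu_h - \mu) |g|^2 = \ip{(G_h - G) g_h}{g} = \ip{(G_h - G) g}{g} + O(\epsilon^2) = O(\epsilon^2). \qedhere
\end{equation}
\end{proof}

\begin{remark}[The circumradius]
One cannot replace $R$ by the largest diameter in Theorem \ref{theo:two}. On the triangulations of \cite{BabAzi76}, piecewise linear functions already fail to approximate when the circumradii do not tend to zero \cite{Osw15}.
\end{remark}

\section{Higher dimensional case\label{sec:high}}
We now let $n \geq 3$. The discrete product is then no longer positive on closed forms in general, and we show that this leads to an actual failure of the method.

\paragraph{Definition of the meshes} Let $\bbE$ be the quotient of $\bbR^{n+1}$, with coordinates $t_0, \dots, t_n$, by the line spanned by $(1, \dots, 1)$. Let $\Lambda$ be the image of $\bbZ^{n+1}$. A family $p = (p_{ij})_{i<j}$ of real numbers is called admissible when:
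\begin{equation}
|t|^2 = \sum_{i<j} p_{ij} (t_i - t_j)^2
\end{equation}
is positive definite on $\bbE$. We use this metric, and let $D$ be the volume of the flat torus $\bbE/\Lambda$. The $p_{ij}$ are known as the Selling parameters of the lattice \cite{ConSlo92}.

The hyperplanes $t_i - t_j \in \bbZ$ cut $\bbE$ into simplices. This is the Freudenthal triangulation. For $J \subseteq \{0, \dots, n\}$ let $e_J \in \Lambda$ be the class of the indicator of $J$. The vertices of a $k$-simplex are of the form:
\begin{equation}
x, \quad x + e_{J_1}, \quad \dots, \quad x + e_{J_1} + \dots + e_{J_k},
\end{equation}
where $x \in \Lambda$ and $(J_1, \dots, J_{k+1})$ is an ordered partition of $\{0, \dots, n\}$ into non-empty \emph{blocks}. Changing the first vertex permutes the blocks cyclically. The facets of a simplex are obtained by merging two cyclically consecutive blocks. Conversely, the $(k+1)$-simplices containing it are obtained by splitting one block into an ordered pair.

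For $N \geq 3$, scaling by $1/N$ gives a triangulation $\calT_N(p)$ of $\bbE/\Lambda$. These meshes are quasi-uniform and shape-regular, and $\calT_{N'}(p)$ is a uniform refinement of $\calT_N(p)$ when $N$ divides $N'$. We compute on the unscaled triangulation, with $N\Lambda$-periodic cochains. Scaling only multiplies $\Delta_h$ by $N^2$.

We shall use the following two-parameter family, with $p_{ij} = 1$ for all other pairs:
\begin{equation}
p(a,b): \qquad p_{01} = -a, \quad p_{23} = b.
\end{equation}
We put $\calA = \, ](n-2)/2, (n-1)/2[$.

\begin{theorem}\label{theo:high}
Let $n \geq 3$.
\begin{itemize}
\item[(a)] For each $k \in \{0, \dots, n\}$ there are an admissible $p$, for which no weight vanishes, and an integer $N_0$, with the following property. For every multiple $N$ of $N_0$, the kernel of $\Delta_h$ on $k$-forms on $\calT_N(p)$ has dimension larger than the Betti number $\binom{n}{k}$.
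\item[(b)] For $a \in \calA$ the family $p(a,-a)$ is admissible and no weight vanishes. For $a$ in a residual subset of $\calA$, the operators $\Delta_h$ on $0$-forms on $\calT_N(p(a,-a))$ have the following properties:
\begin{itemize}
\item for every $N$ the kernel consists of the constants,
\item every real number is a limit of eigenvalues, along some sequence $N \to \infty$,
\item for $f$ in a residual subset of $\rmC^\infty(\bbE/\Lambda)$, the solutions $u_h$ of (\ref{eq:mixed}) with $l_h = \ip{If}{\cdot}_h$ are unbounded in $\rmL^2$ as $N \to \infty$.
\end{itemize}
\end{itemize}
\end{theorem}

\paragraph{Computation of the weights} For a non-empty set $J$ of indices, put:
\begin{equation}
\tau(J) = \sum_{\Gamma} \prod_{ij \in \Gamma} p_{ij},
\end{equation}
where $\Gamma$ runs over the spanning trees of the complete graph on $J$. For a singleton $\tau(J) = 1$. By the matrix-tree theorem, $\tau(\{0, \dots, n\}) = D^2$.

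\begin{proposition}[Weights]\label{prop:tree}
For every admissible $p$, a $k$-simplex $F$ with blocks $J_1, \dots, J_{k+1}$ has the weight:
\begin{equation}\label{eq:tree}
w(F) = \frac{k!}{D}\, \tau(J_1) \cdots \tau(J_{k+1}).
\end{equation}
Moreover, let $w_J$ be the weight of the edge $[0,e_J]$. For every linear function $\chi$ on $\bbE$ we have, summing over the non-empty proper subsets $J$:
\begin{equation}\label{eq:patch}
\sum_J w_J\, \chi(e_J)^2 = 2 D\, |\nabla \chi|^2.
\end{equation}
\end{proposition}

\begin{proof}
The admissible $p$ form a convex open set, on which both sides of both identities are real analytic. So we may suppose that all $p_{ij}$ are positive. The Voronoi cell is then a zonotope, compare \cite{ConSlo92}. We recall why, and identify its faces.

\pt{i} Let $\psi$ be the piecewise linear interpolant of $r \mapsto r^2$ at the integers, and put $\phi(t) = \sum p_{ij} \psi(t_i - t_j)$. This function is convex and equals $|t|^2$ on $\Lambda$. Its domains of linearity are the $n$-simplices. So the triangulation is Delaunay.

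A lattice point is nearest to $y$ exactly when it minimizes $\phi(t) - 2 y \cdot t$ over $\bbE$. Hence the Voronoi face $\star F$ is half the subdifferential of $\phi$ at a relative interior point of $F$. Let $y_{ij}$ be the gradient of $t_i - t_j$. Up to a translation, $\star F$ is then the Minkowski sum of the segments $[0, p_{ij} y_{ij}]$, over the pairs $i<j$ that lie in a common block.

\pt{ii} The volume of this zonotope is the sum of the volumes of the parallelotopes spanned by $n-k$ of its generators \cite{She74}. Such a set of generators is independent exactly when it consists of one spanning tree in each block. The corresponding $y_{ij}$ then form a basis of $\Lambda^\ast \cap F^\perp$, where $\Lambda^\ast$ is the dual lattice.

For a primitive sublattice $\Lambda'$ of $\Lambda$, the covolume of $\Lambda^\ast \cap \Lambda'^\perp$ is that of $\Lambda'$ divided by $D$. We apply this to the sublattice with basis $e_{J_1}, \dots, e_{J_k}$, which has covolume $k! \vol(F)$. This gives (\ref{eq:tree}).

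\pt{iii} The Voronoi cell of $0$ has volume $D$. Its facet dual to $[0,e_J]$ is symmetric about $e_J/2$, has normal $e_J/|e_J|$ and has volume $w_J |e_J|$. The divergence theorem, applied on this cell to $\chi \nabla \chi$, gives (\ref{eq:patch}).
\end{proof}

Consider now $p(a,b)$ and a set $J$ with $m$ elements. On vectors with sum zero, the Laplacian matrix of the weighted complete graph on $J$ has the following eigenvalues. There is one equal to $m - 2(1+a)$ if $\{0,1\} \subseteq J$, and one equal to $m - 2(1-b)$ if $\{2,3\} \subseteq J$. The others are equal to $m$. By the matrix-tree theorem:
\begin{equation}\label{eq:tau}
\tau(J) = m^{m-2} \Big(1 - \frac{2(1+a)}{m}\Big)^{[\{0,1\} \subseteq J]} \Big(1 - \frac{2(1-b)}{m}\Big)^{[\{2,3\} \subseteq J]},
\end{equation}
where an exponent is $1$ if the inclusion holds and $0$ otherwise. We also see that $p(a,b)$ is admissible exactly when $a$ and $-b$ are less than $(n-1)/2$.

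\paragraph{Spurious kernels} Averaging over the translations in $\Lambda/N\Lambda$ is a projection on $W^\bullet$. It commutes with $\rmd$ and is symmetric for the discrete product. We denote its kernel by $W^\bullet_\circ$. Translations act trivially on the cohomology of the torus, so the complex $W^\bullet_\circ$ is exact.

\begin{lemma}\label{lem:ker}
Suppose that no weight vanishes. Let $1 \leq l \leq n-1$, and suppose that on $\calT_{N_0}(p)$ there is a non-zero $z \in W^l_\circ$ with $\rmd z = 0$ and $\rmd^\star_h z = 0$. Then the conclusion of Theorem \ref{theo:high} (a) holds for $k = l-1$, $k = l$ and $k = l+1$.
\end{lemma}

\begin{proof}
By periodic extension, the hypothesis holds for every multiple $N$ of $N_0$. The discrete product is non-degenerate on $W^\bullet_\circ$, so this complex is exact for $\rmd^\star_h$ as well. Write $z = \rmd v = \rmd^\star_h v'$, with $v$ and $v'$ in $W^\bullet_\circ$.

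Let $\Pi$ be the spectral projection onto the generalized kernel of $\Delta_h$, acting on $\bigoplus_k W^k_\circ$. It is a polynomial in $\Delta_h$, so it commutes with $\rmd$ and $\rmd^\star_h$. From $z = \Pi z = \rmd \Pi v = \rmd^\star_h \Pi v'$ we see that $\Pi v$ and $\Pi v'$ are non-zero. So $\Delta_h$ is singular on $W^k_\circ$ for the three values of $k$.

The translation invariant cochains form a complement, which carries the cohomology. In it, the closed $k$-cochains orthogonal to the exact ones form a space of dimension at least $\binom{n}{k}$. They also lie in the kernel of $\Delta_h$.
\end{proof}

\paragraph{The scalar Laplacian} We take $b = -a$ with $a \in \calA$, so that $n < 2(1+a) < n+1$. By (\ref{eq:tau}) no weight vanishes. For a proper subset $J$, the sign of $\tau(J)$ is $-1$ to the power of the number of pairs, among $\{0,1\}$ and $\{2,3\}$, that are contained in $J$.

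Put $\chi(t) = t_0 + t_1 - t_2 - t_3$, which is well defined on $\bbE$, and:
\begin{equation}
\alpha = \frac1D \sum_{|\chi(e_J)| = 1} w_J, \qquad \beta = \frac1D \sum_{|\chi(e_J)| = 2} w_J, \qquad \kappa = -\frac{\alpha}{4\beta}.
\end{equation}

\begin{proposition}[Symbol]\label{prop:symbol}
The function $\kappa$ is a non-constant rational function of $a$, and $0 < \kappa < 1$ on $\calA$. Let $0<r<1$ and suppose that $Nr$ is an even integer. Then the nodal values of $\cos(\pi N r \chi)$ form an eigenvector of $\Delta_h$ on $\calT_N$. It belongs to $W^0_\circ$, and its eigenvalue is $N^2 \varsigma(r,a)$, where:
\begin{equation}\label{eq:symbol}
\varsigma(r,a) = 4 \beta\, (1 - \cos \pi r) \big( \cos^2(\pi r/2) - \kappa \big).
\end{equation}
\end{proposition}

\begin{proof}
\pt{i} If $|\chi(e_J)| = 1$, one of $J$ and its complement contains exactly one of the two pairs, and the other contains none. So $w_J < 0$. If $|\chi(e_J)| = 2$, each of them contains exactly one pair, so $w_J > 0$. Hence $\kappa > 0$. By (\ref{eq:patch}) we have $\alpha + 4\beta > 0$, so $\kappa < 1$.

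By (\ref{eq:tree}), $\kappa$ is a quotient of polynomials in $a$. At $a = -1$ all $p_{ij}$ equal $1$ and $\kappa < 0$. So $\kappa$ is not constant.

\pt{ii} On the unscaled mesh the vertices have weight $D$, and:
\begin{equation}\label{eq:lap}
\Delta_h u (x) = \frac1D \sum_J w_J \big( u(x) - u(x + e_J) \big).
\end{equation}
A set and its complement give opposite edges with the same weight. So the non-trivial character $\exp(\mathrm{i} \pi r \chi)$ has the eigenvalue $\alpha (1 - \cos \pi r) + \beta (1 - \cos 2\pi r)$. This equals (\ref{eq:symbol}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:high} (b)]
\pt{i} By (\ref{eq:lap}), $\Delta_h$ is diagonalized by the characters of $\Lambda/N\Lambda$. For a non-trivial character, $D^2$ times the eigenvalue is a polynomial in $a$. It is positive at $a = -1$, so it has finitely many roots. Hence, for $a$ outside a countable set, the kernel consists of the constants for every $N$.

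\pt{ii} Fix an integer $M$ and a sequence of non-empty open intervals $U_N$, all contained in one bounded set. Consider the set of $a \in \calA$ such that $N^2 \varsigma(r,a) \in U_N$ for some $N \geq M$ and some $r$ as in Proposition \ref{prop:symbol}. This set is open, and we claim that it is dense.

Indeed, on any subinterval of $\calA$ the values of $\kappa$ fill an open subinterval of $]0,1[$. This subinterval contains $\cos^2(\pi r/2)$ for some rational $r \in\, ]0,1[$. Then $\varsigma(r, \cdot)$ takes both signs. For large $N$ with $Nr$ even, the intermediate value theorem gives the claim.

We apply this for all $M$, with $U_N$ equal to any fixed bounded interval with rational endpoints, and also with $U_N = \, ]-e^{-N}, e^{-N}[$. We intersect these countably many sets and remove the countable set found in (i). For $a$ in the resulting residual set, the first two properties hold.

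\pt{iii} For such an $a$ there is also a sequence $N \to \infty$ and functions $f_N = \cos(\pi N r_N \chi)$, whose interpolants are eigenvectors with non-zero eigenvalues smaller than $e^{-N}$ in modulus. The mean of $f_N^2$ over the vertices is $1/2$. So $If_N$ is bounded below in $\rmL^2$.

The data $e^{-N/2} f_N$ tend to $0$ in $\rmC^\infty$, whereas the corresponding discrete solutions tend to infinity in $\rmL^2$. So the solution operators $\rmC^\infty \to \rmL^2$ are not equicontinuous. The Banach-Steinhaus theorem gives the third property.
\end{proof}

\paragraph{All degrees} The low degrees follow from the above. For the others we use a second family of meshes.

\begin{proof}[Proof of Theorem \ref{theo:high} (a)]
\pt{i} Suppose $k \leq 2$. Choose $a \in \calA$ and a rational $r \in\, ]0,1[$ with $\kappa = \cos^2(\pi r/2)$. Choose $N_0 \geq 3$ with $N_0 r$ even. Proposition \ref{prop:symbol} gives a non-zero $u \in W^0_\circ$ with $\Delta_h u = 0$. We apply Lemma \ref{lem:ker} with $l=1$ and $z = \rmd u$.

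\pt{ii} Suppose $k \geq 3$, and put $l = \min(k, n-1)$, so that $k \in \{l, l+1\}$. We take $N_0 = 3$ and $p(a,b)$, with $b = 1/4$ and $0 \leq a \leq 1/4$. These parameters are admissible. By (\ref{eq:tau}) we have $\tau(\{0,1\}) = -a$ and $\tau(\{2,3\}) = b$, and all other $\tau(J)$ are positive. In particular no weight vanishes when $a>0$.

Let $Z$ be the space of closed cochains in $W^l_\circ$. It does not depend on $a$. We show that the discrete product is positive definite on $Z$ at $a=0$, but not at $a = 1/4$.

\pt{iii} Let $a = 0$. All weights are non-negative, and they vanish only on simplices having $\{0,1\}$ as a block. Suppose that $z \in Z$ and $\ip{z}{z}_h = 0$. Then $z$ is supported on such simplices.

Let $F$ be one of them, and obtain $F'$ by splitting this block into $\{0\}$ and $\{1\}$. Then $F$ is the only facet of $F'$ that has $\{0,1\}$ as a block. Hence $z(F) = \pm \rmd z(F') = 0$. This shows that $z = 0$.

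\pt{iv} Let $a = 1/4$. Either $n=3$ and $l=2$, or else $3 \leq l \leq n-1$. In both cases there is an $(l-1)$-simplex $F$ that has both $\{0,1\}$ and $\{2,3\}$ as blocks. Let $C>0$ be $l!/D$ times the product of $\tau$ over its other blocks. The $l$-simplices containing $F$ are of three kinds:
\begin{itemize}
\item two are obtained by splitting $\{0,1\}$, and have weight $Cb$,
\item two are obtained by splitting $\{2,3\}$, and have weight $-Ca$,
\item the others, if any, keep both blocks, and have negative weight.
\end{itemize}
Since $a = b$, the sum of these weights is at most $0$.

Let $u \in W^{l-1}_\circ$ be the indicator cochain of $F$ minus a distinct translate of it. A simplex has no two distinct parallel edges, so no simplex contains both $F$ and its translate. Hence $\rmd u \neq 0$, and $\ip{\rmd u}{\rmd u}_h$ is twice the above sum. So the product is not positive definite on $Z$.

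\pt{v} Take the smallest $a \in\, ]0,1/4]$ at which the product is not positive definite on $Z$. By continuity it is then semi-definite, so there is a non-zero $z \in Z$ orthogonal to $Z$. This $z$ is orthogonal to $\rmd W^{l-1}_\circ$ and to the translation invariant cochains. Hence $\rmd^\star_h z = 0$, and Lemma \ref{lem:ker} applies.
\end{proof}

\begin{remark}[The body centred cubic mesh]
For $n=3$ the meshes of Theorem \ref{theo:high} (b) are familiar. Take the standard tetrahedral mesh whose vertices are the corners and the centres of a grid of unit cubes, and stretch the vertical axis by a factor $c$. Up to a scalar factor one gets $p(a,-a)$ with $a = 1 - 2/c^2$. By (\ref{eq:tree}) the weights of the horizontal, vertical and diagonal edges are, respectively:
\begin{equation}
\frac{c^3}{8}, \qquad \frac{(c^2-2)^2}{8c}, \qquad \frac{c\,(4 - c^2)}{8}.
\end{equation}
The mesh is Delaunay for $1 \leq c \leq \sqrt2$. At $c=2$ the diagonal weights vanish, so that the corners and the centres decouple in the scalar Laplacian. The interval $\calA$ corresponds to $c>2$.
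\end{remark}

\begin{remark}[Scope]
Theorem \ref{theo:high} rules out a convergence theorem for all shape-regular meshes, in any degree, when $n \geq 3$. It does not say that DEC fails on every mesh that violates the Delaunay condition. We have not characterized the higher dimensional meshes on which it converges.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AleHerKohSor20} M. Alexa, P. Herholz, M. Kohlbrenner and O. Sorkine-Hornung, \emph{Properties of Laplace operators for tetrahedral meshes}, Comput. Graph. Forum 39 (2020), no. 5, 55--68.

\bibitem{ArnFalWin10} D. N. Arnold, R. S. Falk and R. Winther, \emph{Finite element exterior calculus: from Hodge theory to numerical stability}, Bull. Amer. Math. Soc. 47 (2010), 281--354.

\bibitem{BabAzi76} I. Babu\v{s}ka and A. K. Aziz, \emph{On the angle condition in the finite element method}, SIAM J. Numer. Anal. 13 (1976), 214--226.

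\bibitem{BabOsb91} I. Babu\v{s}ka and J. Osborn, \emph{Eigenvalue problems}, Handbook of Numerical Analysis, Vol. II, North-Holland, 1991, 641--787.

\bibitem{BarMaiOud96} J. Baranger, J.-F. Maitre and F. Oudin, \emph{Connection between finite volume and mixed finite element methods}, RAIRO Mod\'el. Math. Anal. Num\'er. 30 (1996), 445--465.

\bibitem{ConSlo92} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A 436 (1992), 55--68.

\bibitem{DesHirLeoMar05} M. Desbrun, A. N. Hirani, M. Leok and J. E. Marsden, \emph{Discrete exterior calculus}, arXiv:math/0508341, 2005.

\bibitem{Dzi88} G. Dziuk, \emph{Finite elements for the Beltrami operator on arbitrary surfaces}, Lecture Notes in Math. 1357, Springer, 1988, 142--155.

\bibitem{Gri92} P. Grisvard, \emph{Singularities in boundary value problems}, Masson, 1992.

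\bibitem{GuzPot25} J. Guzm\'an and P. Potu, \emph{A framework for analysis of DEC approximations to Hodge-Laplacian problems using generalized Whitney forms}, arXiv:2505.08934, 2025.

\bibitem{HilPolWar06} K. Hildebrandt, K. Polthier and M. Wardetzky, \emph{On the convergence of metric and geometric properties of polyhedral surfaces}, Geom. Dedicata 123 (2006), 89--112.

\bibitem{Hir03} A. N. Hirani, \emph{Discrete exterior calculus}, Ph.D. thesis, California Institute of Technology, 2003.

\bibitem{HirKalVan13} A. N. Hirani, K. Kalyanaraman and E. B. VanderZee, \emph{Delaunay Hodge star}, Comput.-Aided Des. 45 (2013), 540--544.

\bibitem{Jac24} A. Jacobson, \emph{Optimized dual-volumes for tetrahedral meshes}, arXiv:2406.08647, 2024.

\bibitem{KobTsu13} K. Kobayashi and T. Tsuchiya, \emph{A Babu\v{s}ka-Aziz type proof of the circumradius condition}, arXiv:1306.2097, 2013.

\bibitem{KobTsu17} K. Kobayashi and T. Tsuchiya, \emph{Error analysis of Crouzeix-Raviart and Raviart-Thomas finite element methods}, arXiv:1712.06242, 2017.

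\bibitem{MohHirSam18} M. S. Mohamed, A. N. Hirani and R. Samtaney, \emph{Numerical convergence of discrete exterior calculus on arbitrary surface meshes}, arXiv:1802.04506, 2018.

\bibitem{Nic92} R. A. Nicolaides, \emph{Direct discretization of planar div-curl problems}, SIAM J. Numer. Anal. 29 (1992), 32--56.

\bibitem{Osw15} P. Oswald, \emph{Divergence of FEM: Babu\v{s}ka-Aziz triangulations revisited}, Appl. Math. 60 (2015), 473--484.

\bibitem{PayWei60} L. E. Payne and H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem{SchTso20} E. Schulz and G. Tsogtgerel, \emph{Convergence of discrete exterior calculus approximations for Poisson problems}, Discrete Comput. Geom. 63 (2020), 346--376.

\bibitem{She74} G. C. Shephard, \emph{Combinatorial properties of associated zonotopes}, Canad. J. Math. 26 (1974), 302--321.

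\bibitem{Was26} T. A. Wasserman, \emph{Convergence of discrete exterior calculus for the Hodge-Dirac and Hodge-Laplace problems on surfaces}, arXiv:2611.21960, 2026.

\bibitem{ZhuChrHuHir25} C. Zhu, S. H. Christiansen, K. Hu and A. N. Hirani, \emph{Convergence and stability of discrete exterior calculus for the Hodge Laplace problem in two dimensions}, arXiv:2505.08966, 2025.

\end{thebibliography}

\end{document}
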